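\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\usepackage{hyperref}

\title[Strictly jammed packings of low density]{Strictly jammed packings of congruent discs with arbitrarily low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are strictly jammed periodic packings of congruent discs in the plane whose density is arbitrarily small. Thus the jamming threshold of Torquato and Stillinger is zero in dimension two.

The packings are extracted from local minimizers of the area of the period cell. They lie very close to a sparse subset of the triangular lattice, made of thin walls around large triangular holes.
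\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
A packing is jammed when its discs cannot be moved without creating overlaps. Three versions of this notion are standard \cite{DTSC,TS10}. A periodic packing is {\it locally jammed} if no single disc can move, and {\it collectively jammed} if no group of discs can move while the period lattice is fixed. It is {\it strictly jammed} if this remains true when the lattice may be deformed in any way that does not increase the area of its cell.

We are concerned with how sparse a jammed packing of congruent discs can be. For local jamming the answer is due to B\"or\"oczky \cite{Bo}, whose long thin bridges give density zero; see also Kahle \cite{Ka}. For the stronger notions, Torquato and Stillinger \cite{TS07} asked for the least density, which they called the {\it jamming threshold}, and they expected it to be well above zero. In the plane they singled out the reinforced kagome packings, which are strictly jammed and have limit density $\sqrt3\pi/8\approx0.680$. Connelly, Shen and Smith \cite{CSS} found an example of density about $0.587$ that is collectively jammed for all its periods, but not strictly jammed. The closest result to ours is that of Dennis and Corwin \cite{DC}. Using discs of {\it different} radii, they built triangular networks of bridges with density tending to zero, and checked strict jamming by linear programming for a finite range of sizes.

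In this paper we show that the threshold for strict jamming is zero for congruent discs (Theorem \ref{main}).

As in \cite{Bo,DC}, we surround large holes by thin walls with curved sides. With equal radii there are no parameters left to adjust the contacts, so we do not prescribe the contacts at all. We prove instead that the area of the cell has a local minimum near a suitable subset $P$ of the triangular lattice. The set $P$ contains some complete rows, called principal chains. Bending these rows shortens them at second order, and this lets the cell shrink. A local minimum arises if the bending is stopped at a profile from which every further motion is unfavourable at first order.

The proof has two parts. In Section \ref{sec:lin} we linearize the non-overlapping conditions and design $P$ so that the resulting inequalities single out a parabolic profile on the sides of the holes. We use the classical fact that the lines of the kagome lattice can slide independently (see, e.g., \cite{LKMSS}), and we couple these slides by filling selected hexagons. A wall of thickness $o(n)$ then suffices to control a side of length $n$. In Section \ref{sec:proof} we supply the stop. A single vacancy is spread along a channel by a row of $n$ toggle joints, each of which squares the play left by the previous one. The final play is at most $2^{-2^n}$. This is so small that crude determinant bounds justify the linearization.

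\bigskip
\paragraph{\bf Notation.} We set $h:=\frac{\sqrt3}2$, $t_1:=(1,0)$, $t_2:=(-\frac12,h)$, $t_3:=(-\frac12,-h)$ and $\Tl:=\Z t_1+\Z t_2$. The functions $r_k(p):=t_k^\perp\cdot p/h$, where $(x_1,x_2)^\perp:=(-x_2,x_1)$, are integer valued on $\Tl$ and add up to zero. For a vector $w$ we write
\[
a:=-w\cdot t_3,\qquad b:=w\cdot t_2,\qquad v:=\tfrac12(a+b).
\]
The horizontal component of $w$ is $a-b$ and the vertical one is $v/h$; we call $v$ the {\it height}. Given an ordered pair of points $(p,q)$ and a field $w$, we put $e:=q-p$ and $\ud w:=w(q)-w(p)$. The letter $C$ and the symbols $O(\cdot)$, $\asymp$ refer to absolute constants.

\section{The model and the main result}
\paragraph{\bf Periodic packings.}
A {\it periodic packing} is a nonempty set $\mathcal P\subset\R^2$, invariant under a lattice $\Gamma$, whose points have mutual distances at least $1$. Its points are the centres of discs of diameter $1$, and its {\it density} is the fraction of the plane that these discs cover. A {\it contact} is a pair of points at distance $1$.

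\medskip
\paragraph{\bf Strict jamming.}
The packing is {\it strictly jammed} with respect to $\Gamma$ if every continuous deformation of $(\mathcal P,\Gamma)$ through periodic packings, along which the area of $\R^2/\Gamma$ does not increase, consists of congruent packings. A {\it flex} is a pair $(w,M)$, with $w:\mathcal P\to\R^2$ periodic and $M$ a symmetric matrix, such that
\begin{equation}\label{flex}
\tr M\le0\qquad\text{and}\qquad e\cdot(\ud w+Me)\ge0\quad\text{for every contact.}
\end{equation}
A packing is strictly jammed if and only if every flex has $M=0$ and $w$ constant; see \cite{DTSC,Co} and \cite[Section 4]{CSS}. In particular, a strictly jammed packing has no loose discs.

\begin{theorem}\label{main}
For every $\ep>0$ there exist a lattice $\Gamma$ and a $\Gamma$-periodic packing of congruent discs in the plane which is strictly jammed with respect to $\Gamma$ and has density less than $\ep$.
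\end{theorem}

\section{The linearized case}\label{sec:lin}
Let $\ell$ be a large even integer, and set
\begin{gather*}
2n:=\ell^2+6,\qquad N:=2\lceil\ell^{3/2}\rceil,\qquad H:=2N+1,\qquad\Lambda:=2n+1+3H,\\
X:=n^3,\qquad X':=\lfloor X/\sqrt3\rfloor,\qquad A:=20X.
\end{gather*}
In this section ``periodic'' refers to the lattice $\Lambda\Tl$, and sums are taken over one period.

\subsection{The reference configuration}
A {\it line} is a set $\{r_k=r\}$ with $r$ odd. A point of $\Tl$ is either a {\it vertex}, lying on two lines, or a {\it centre}, with $r_1,r_2,r_3$ even. The vertices form a kagome lattice and the centres are those of its hexagons. The strip $\{|r_k-2i|\le1\}$ is the {\it layer} of index $i$ in direction $k$. Thus centres correspond to triples of indices with sum zero.

The {\it walls} are the sets $W_k:=\{\operatorname{dist}(r_k,\Lambda\Z)\le H\}$. Their complement consists of triangular {\it holes}. The points lying in two or three walls form a six-pointed {\it star} around each point of $\Lambda\Tl$, made of a central hexagon and six triangular {\it spikes}. The construction will be periodic and invariant under the rotation by $2\pi/3$. Hence we only describe the star at the origin and the component $F$ of $W_1\setminus(W_2\cup W_3)$ to its right.

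We write $(j,r)$ for the point with abscissa $j+\frac32H$ and $r_1=r$, and call $j$ its {\it column}. The sides of the two holes adjacent to $F$ are $\{(j,\pm H):0\le j\le2n+1\}$. The line $r_1=1$ is the {\it axis}, and the other horizontal lines of $W_1$ are {\it chains}. The chains $r_1=-H,-1,3,H$ are {\it principal} and the others are {\it secondary}. Counting the three directions, there are twelve principal chains.

The {\it slot} is the set of sites $(j,r)$ with $0\le r\le2$ and $0<j<2n+1$. Its {\it tips} are $Z:=(0,1)$ and $Z':=(2n+1,1)$, and its {\it corners} are the sites in columns $1$ and $2n$ of the chains $-1$ and $3$. The first order shortenings of the four segments from a tip to a corner are
\[
\sigma_1:=a(Z)-a(1,3),\quad\sigma_2:=b(1,-1)-b(Z),\quad\sigma_3:=b(Z')-b(2n,3),\quad\sigma_4:=a(2n,-1)-a(Z').
\]
We set $S:=\sigma_1+2\sigma_2+2\sigma_3+\sigma_4$.

A {\it bond} of a set $P\subset\Tl$ is a pair of its points at distance $1$. A field $w$ on $P$ is {\it expansive} if the {\it elongation} $e\cdot\ud w$ of every bond is nonnegative. If $w$ is also periodic and $P$ contains all sites of a chain, then $w\cdot t_k$ is constant on that chain; this constant is its {\it slide}. We fix a site $p_*$ on a principal chain.

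\begin{theorem}\label{lin}
For $\ell$ large there exist a periodic set $P\subset\Tl\cap(W_1\cup W_2\cup W_3)$, which contains the tips and all sites of the chains and misses the slots, a periodic expansive field $u$ on $P$, and a number $E$ with the following properties. The components $a,b$ of $u$ are rational numbers of size $O(X)$ with a common denominator at most $n^C$. Moreover $\sigma_i(u)=A$ for all $i$ and all slots, $\sum|\ud u|^2=E$ on each principal chain, and:
\begin{itemize}
\item[(i)] (First order) Let $\Phi(w):=\sum\ud u\cdot\ud w$, summed over the bonds of the principal chains. Let $\mathcal O$ be the set of periodic expansive fields $w$ with $w(p_*)=u(p_*)$, $\Phi(w)\ge12E$, and $S(w)\le6A$ for each slot. Then $\mathcal O$ is bounded, and its elements agree with $u$ on the principal chains and at the tips.
\item[(ii)] (Second order) There is a periodic field $u_2$ such that $2e\cdot\ud u_2+|\ud u|^2\ge E/\Lambda$ on every bond with $e\cdot\ud u=0$.
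\end{itemize}
\end{theorem}

Bonds with $e\cdot\ud u=0$ are called {\it tight}. A {\it step} is a pair of collinear tight bonds crossing a horizontal layer. A field is {\it admissible} if it has zero slide on every chain and nonnegative elongation on every tight bond. Since such a field has $a=b=v$ on horizontal chains,
\begin{equation}\label{mono}
\text{the height of an admissible field does not decrease along an upward step between chains.}
\end{equation}

\subsection{Stacks of layers}
We define $P$ and $u$ in $F$ layer by layer, going upwards from a bottom chain. A vertex of a chain has {\it type} R if the other line through it rises to the right, and type L otherwise; the types alternate. Its {\it value} $y$ is the component $a$ of $u$ for type R, and the component $b$ for type L. If the chain has slide $c$, the height of the vertex is $y-\frac c2$ for type R and $y+\frac c2$ for type L. We use two kinds of layers.

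In a {\it forward layer} the middle row consists of its vertices, and each value is carried along its line. So R-values move one column to the right and L-values one column to the left. All bonds are tight, whatever the two slides are.

In a {\it backward layer} both slides are zero. Choose $d\in\{50,51\}$ so that the middle row has a vertex in column $-d-\frac12$. We keep the centres of this row between the columns $-d$ and $2n+1+d$, and its vertices outside. The values are carried straight through these sites, so between the two columns R-values move to the left and L-values to the right. Near each of the two columns $u$ will be constant. Hence all bonds are again tight.

For $-20\le j\le2n+21$, the bottom vertex in column $j$ receives the {\it label} $j$, which travels with its value. The {\it shift} of a chain is the number of forward layers below it minus the number of backward ones. It will stay in $[-20,20]$. Vertices of chains that carry no label in $[1,2n]$ are {\it outer}. Their values will always equal a constant $o_-$ on the left and a constant $o_+$ on the right. The other values are changed by two operations, both of which start and end with zero shift and zero slide.

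\medskip
\paragraph{\bf Moves.}
Let $p$ be an R-label and $q$ an L-label with $|p-q|\le15$. Let $y_0,y_1,y_2,y_3$ be the values of $p,q,p+2,q+2$, and put $\Delta:=y_0-y_1-y_2+y_3$. A {\it move} increases either $y_0$ or $y_3$, in such a way that $\Delta\le0$ before and $\Delta\ge0$ after. It is {\it null} if the increase is zero. Primes denote the new values.

To realize it, reach the shift $\frac12(q-p-1)$, at which the four labels are consecutive. Then use a forward layer, adding the centre between the two middle vertices above these labels. The upper chain reads $y_1,y_0',y_3',y_2$. Define the lower and upper slides $c^-,c^+$ by
\begin{equation}\label{slides}
c^-+c^+=y_0+y_2-y_1-y_3',\qquad
c^--c^+=\begin{cases}y_2-y_0'&\text{if $y_0$ is increased,}\\ y_3'-y_1&\text{if $y_3$ is increased,}\end{cases}
\end{equation}
and give the three middle sites the components
\[
(a,b)=(y_0,y_1),\qquad(y_3'+c^+,\,y_2-c^-),\qquad(y_2,y_3).
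\]
Their horizontal components are $y_0-y_1$, $y_0-y_1$ and $y_2-y_3$. The only nontrivial conditions for expansiveness are therefore
\[
y_0-y_1\le y_2-y_3\qquad\text{and}\qquad y_2-y_0'\le c^--c^+\le y_3'-y_1,
\]
and these follow from the two assumptions on $\Delta$. Each unchanged value crosses the layer by a step. An increased value is joined by a step, through the centre, to the other value of its type.

In a null move all bonds are tight. Let $w$ be admissible, and let $v_i$ and $v_i'$ be its heights at the four labels below and above the layer. Then
\begin{equation}\label{null}
v_i'\ge v_i,\qquad v_0'\ge v_2,\qquad v_3'\ge v_1,\qquad v_0'+v_2'\ge v_1+v_3,\qquad v_1'+v_3'\ge v_0+v_2.
\end{equation}
Indeed, at the centre we have $v_1\le a\le v_3'$, $v_2\le b\le v_0'$ and $v_0-v_1'\le a-b\le v_2'-v_3$.

We make this layer the third of five forward layers, whose chains have slides $0,c^-,c^-,c^+,c^+,0$. Such a group is called a {\it module}, and so is a group of three forward layers with slides $0,x,x,0$. The second and fourth layers in the first case, and the second layer in the other, are {\it markers}. The {\it value} of a marker is the common slide of its two chains. Layers with zero slides separate the modules and adjust the shift. Disjoint moves with the same $q-p$, whose data differ only by additive constants, can share a module. We then say that they are made in one {\it round}.

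\medskip
\paragraph{\bf Levelling.}
To {\it level} the labels $j,\dots,j+9$ we use ten layers with zero slides, each of which exchanges the columns $j+2s$ and $j+2s+1$ for all $s$. In each of them we fill the middle row between the columns $j$ and $j+9$. Above the lowest chain we give all these sites the components $a=b=y$, where $y$ is the largest of the ten initial values. The field is expansive. If $y$ is attained by both types, then each of the ten labels is finally joined by steps to one where it was attained. Disjoint intervals whose first labels have the same parity can be levelled together.

\begin{lemma}\label{stack}
Let $B,o_\pm$ be integers of size $O(X)$ and let $Y\in\{X,X'\}$. Let the bottom chain have zero slide, and let its values be alternately $B$ and $B-X$ on the pairs $\{2i-1,2i\}$, $1\le i\le n$. There is a stack, with an even number $O(\ell\log\ell)$ of layers, on which $u$ is expansive, has values and slides in $\frac14\Z$ of size $O(X)$, and satisfies the following.
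\begin{itemize}
\item[(a)] The top chain has slide $Y$, shift zero, and height $B+\frac Y2+j^2$ in column $j$ for $1\le j\le2n$. In columns $1$ and $2n$ one may instead prescribe any larger heights in $\frac12\Z$ of size $O(X)$.
\item[(b)] On every other chain, $\sum|\ud u|^2\ge nX^2/C$, where the sum is over the bonds between the columns $4N$ and $2n-4N$.
\item[(c)] Let $w$ be admissible. For $0\le i\le n$ let $\mu_i$ be its mean height on the labels $2i-1,\dots,2i+2$ of the bottom chain. Then its height in column $j\in[-2,2n+3]$ of the top chain is at least $\mu_i$ whenever $|2i-j|\le20$.
\item[(d)] Every outer vertex is joined to the top and to the bottom by steps through outer vertices. If it is unlabelled or lies on the bottom chain, the upward path can be chosen to end outside the columns $[-1,2n+2]$.
\end{itemize}
\end{lemma}

\begin{proof}
The target value of the label $j$ is $B+j^2$ for type L and $B+j^2+Y$ for type R, with the obvious changes for $j=1,2n$. Let $R_i$ and $L_i$ be the two labels of the pair $\{2i-1,2i\}$. The union of the pairs $i$ and $i+1$ is called the window $i$.

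{\it Stage 1.} Every window has $\Delta=0$. In a bounded number of rounds we make a null move on each window $-3\le i\le n+3$, and we repeat this cycle $4\ell$ times. Then we level $-9,\dots,0$ and $2n+1,\dots,2n+10$.

Let $w$ be admissible and let $\mu\in\R$. Call a window good if the two heights of one of its types have sum at least $2\mu$. Suppose that the window $i$ is good. By \eqref{null}, after one cycle both its sums are at least $2\mu$. After a second cycle $R_i$ and $L_{i+1}$ have height at least $\mu$, and after a third the windows $i\pm1$ are good. Hence, at the end of this stage, every label $j\in[-4,2n+5]$ has height at least $\mu_i$ whenever $|2i-j|\le2\ell$.

{\it Stage 2.} We raise $R_{n-1},R_n,L_n,L_{n-1},L_1,R_1$ to their targets, in this order. As labels of the other type we use, respectively, those of the windows $n-1,\,n,\,n-3,\,n-4,\,0,\,3$. Each of these moves starts from $\Delta=0$.

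{\it Stage 3.} We split $3,\dots,2n-4$ into $\ell$ blocks of length $\ell$ and treat them simultaneously. Let $j$ run from the first label of a block to the last L-label for which $j+9$ is in the block. For each $j$ we level $j,\dots,j+9$, obtaining the common value $B$ or $B+(j-1)^2$. We bring this value to $B+j^2$ by treating the powers $2^s\le4n^2$ one at a time. In the blocks where $2^s$ occurs in the binary expansion of the required increment, we add $2^s$ to an R-value by a move on $j,\dots,j+3$ and to an L-value by a move on $j+4,\dots,j+7$, and then we level again. Finally, if $j$ has type R, we add $Y$ to it by a move on $j,\dots,j+3$. This stage takes $O(\ell\log\ell)$ layers.

{\it Stage 4.} Nine or ten labels remain at the end of each block. If $j$ is the last label treated, the remaining R-values equal $B+j^2$, and the remaining L-values are not larger. We now make one move per round. First we raise the L-values to their targets from left to right, using the R-labels $j+1$ and $j+3$. Here $\Delta=y_3-y_1$, which changes sign as required. Then we raise the R-values from right to left, with $q=p+1$. Here $\Delta$ passes from at most $4-Y$ to $4$.

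We end the stack with fifty pairs, each made of a backward and a forward layer, and give the top chain the slide $Y$. This proves (a).

Each top label is joined by steps to a label at distance at most $\ell+10$ at the end of Stage 1. So (c) follows from \eqref{mono}. Outer values never change, and the two levellings of Stage 1 let an outer path move away from the labels $-1,0,2n+1,2n+2$. This gives (d).

For (b), note that on each chain all but $O(\ell)$ columns lie in stretches of untouched labels or in stretches of finished labels. In the former, heights two columns apart differ by $X$. In the latter, adjacent heights differ by $|Y-c|+O(n)$, where $c$ is the slide. Finished stretches occur only from Stage 3 on, and there \eqref{slides} shows that $c$ is within $O(n^2)$ of $0$ or $\pm\frac Y2$.
\end{proof}

\subsection{Construction of $P$ and $u$}
\paragraph{\bf The walls.}
Denote by $c(r)$ the slide of $u$ on the line $r_1=r$. We set
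\[
c(\pm H):=\pm X,\qquad c(3)=c(1):=X',\qquad c(-1):=-X'.
\]
The outer values in $F$ are $-X$ on the left and $X$ on the right.

Consider the {\it bands} $3\le r_1\le H$ and $-H\le r_1\le-1$, which have $N-1$ and $N$ layers. In each of them we choose a {\it base chain} with zero slide. Its heights, measured towards the hole, are alternately $-4X$ and $-5X$ on the pairs $\{2i-1,2i\}$, $1\le i\le n$. From the base chain we build two stacks, reflecting Lemma \ref{stack} vertically where needed.
\begin{itemize}
\item The {\it slot stack} ends on the chain $3$ or $-1$. It has $B=5X$ and $Y=X'$. Its heights at the corners are fixed by $\sigma_i(u)=A$, and they are at least $17X$.
\item The {\it hole stack} ends on the chain $\pm H$. It has $B=-4X$ and $Y=X$.
\end{itemize}
In the lower band both stacks are also reflected by $j\mapsto2n+1-j$, which accounts for the signs of $c(-1)$ and $c(-H)$. In the upper band, to correct the parity, the hole stack is preceded by one layer with zero slides that exchanges $2i-1$ and $2i$ for all $i$.

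We lengthen each hole stack to the required size by inserting {\it idle} layers, with no moves, after Stage 1. These include all layers with $\frac N{10}\le|i|\le\frac{9N}{10}$. Modules without moves can be placed anywhere among them, at mutual distances at least $10$, while keeping the shift in $[-20,20]$. Lemma \ref{stack} remains valid.

In the last fifty backward layers of a hole stack we take $d=1$, so that all changes to the kagome lattice lie in $F$. These layers exchange $2i-1$ and $2i$. The only effect on Lemma \ref{stack} is that (c) is restricted to $0\le j\le2n+1$. The bond cutting off a corner of a hole has positive elongation, because the values of the labels $1$ and $2n$ are negative.

In the two layers adjacent to the axis we keep the vertices outside the slot, which carry the outer values along their lines. We also keep the single centre $Q:=(-\frac12,2)$, with $a(Q)=-X+X'$ and $b(Q)=-X-X'$. Since $N$ is even, $Z$ and $(-1,3)$ have type R, while $(-1,1)$ and $(0,3)$ have type L. So the four slanted bonds of $Q$ are tight, and its horizontal bond has positive elongation.

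\medskip
\paragraph{\bf The star.}
Put $c(r):=X$ for $r>H$ and $c(r):=-X$ for $r<-H$. In the star we keep all vertices, and define $u$ by $u\cdot t_k=c(r)$ on the line $r_k=r$. This matches the outer values. All bonds between these vertices are tight. A bond lying in the triangle formed by the lines $r_1=r$, $r_2=r'$, $r_3=r''$ has
\begin{equation}\label{rot}
|\ud u|^2=\tfrac43\big(c(r)+c(r')+c(r'')\big)^2.
\end{equation}

We now add some centres, in the central hexagon only. In a filled hexagon, the sum of the elongations of the six spokes equals that of the six sides. So, if the sides lie on chains, a periodic expansive field is an infinitesimal rigid motion on the seven sites. The six slides come from such a motion if and only if
\begin{equation}\label{wheel}
\begin{gathered}
\text{the increments of the slide across the three layers are equal,}\\
\text{and the three mean slides add up to zero.}
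\end{gathered}
\end{equation}
We only add centres at which $u$ satisfies \eqref{wheel}, and we extend $u$ rigidly to them.

A layer with $|i|\le N$ is {\it active} if it belongs to a module or is adjacent to a principal chain, and {\it passive} otherwise. There will be $O(\ell\log^3\ell)=o(N)$ active layers, at most five of them in a row. We add every centre whose three layers are passive.

Let $w$ be periodic and expansive. For passive $i,i'$ with $|i-i'|\le N$ there is a passive $j$ such that $-i-j$ and $-i'-j$ are passive. By \eqref{wheel}, the increment of the slide of $w$ is thus the same across all passive layers in all directions, and we remove it by subtracting a rotation. If $i<i'$ are consecutive passive indices, there is a passive $k$ such that all layers from $-i'-k$ to $-i-k$ are passive. So the slides on $i$ and $i'$ agree. The three resulting constants add up to zero. Hence there is an infinitesimal rigid motion $\varrho$ such that $w-\varrho$ has zero slides on all passive layers.

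Call a family of markers {\it tied} if, for every such $w$, there is $\tau\in\R$ such that $w-\varrho$ and $\tau u$ have the same slides on these markers in all three directions. We tie markers by two devices, each time adding the centres for all permutations of $(i,j,k)$. A {\it link} consists of markers $i,j$ with opposite values and a passive layer $k=-i-j$. A {\it sum} consists of three markers whose indices and whose values both add up to zero. By \eqref{wheel}, the slides of $w-\varrho$ obey the same relations as the values.

New markers are placed among the idle layers, with $\frac N{10}\le|i|\le\frac{4N}5$. Any marker can be linked to a new one in $[\frac N{10},\frac N5]$ or in $[-\frac N5,-\frac N{10}]$, and new markers in these intervals can be linked to each other. Thus $O(1)$ new markers suffice to copy, negate or add values. We keep each new module at distance at least $10$ from the active layers and from the passive layers used in links. Unless otherwise stated, we also require that its chains cross no chain of an active layer within distance $10$ of a principal chain. These conditions exclude only $o(N)$ indices at each choice. By binary expansion, any $m$ markers whose values have size $O(X)$ and a common denominator at most $n^C$ can therefore be tied with $O(m\log\ell)$ new markers, all with values of size $O(X)$.

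Next we fix the slides of the principal chains. Let $i\in\{-N,-1,2,N\}$, let $x_-,x_+$ be the slides of the layer $i$, and put $s:=\frac32(x_-+x_+)$. Take two new modules of five layers, whose middle layers $j$ and $k=-i-j$ have slides $(x_-,x_+)$ and $(x_--s,x_+-s)$, with $0.3N\le|j|\le0.4N$. We add the centres for the cyclic permutations of $(i,j,k)$ only. Each principal chain is then adjacent to exactly one of these centres, its {\it anchor}. We now tie all the markers introduced so far.

\medskip
\paragraph{\bf Equal sums.}
Let $\nu=O(\ell\log^2\ell)$ be the present number of active layers. We evaluate $\sum|\ud u|^2$ on the principal chains by \eqref{rot}, up to errors $O(\nu X^2)$. On the chains $\pm H$, the $H$ bonds in the central hexagon contribute $\frac43X^2$ each and those in the spikes contribute nothing. On the chains $-1$ and $3$, the $3H$ bonds between two slots contribute $\frac43X'^2$ each. So all four sums equal $\frac83NX^2+O(\nu X^2)$.

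To remove the differences we add further markers. Together with each of them we add a linked companion, with opposite value and with an index of the same sign. Such a couple changes the four sums by the same amount, because the terms of \eqref{rot} that are linear in its value cancel.

There is an extra term when two new markers cross near a principal chain. Markers $j,k$ both meet a bond of the line $r_1=r$ exactly when $r+2(j+k)\in\{\pm1,\pm3\}$. Given a principal chain $r$, choose $j+k$ so that this number is $\pm3$ and no other principal chain is involved. Markers with values $X$ and $x$ then add the extra term $\frac{16}3Xx$ to that chain alone. Using $\nu$ such pairs for each chain, with a suitable rational $x=O(X)$, we make the four sums equal. We tie the new markers to the old ones, again with companions. The common value of the sums is
\begin{equation}\label{E}
E=\big(\tfrac83+o(1)\big)NX^2.
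\end{equation}
This completes the definition of $P$ and $u$.

\subsection{Proof of Theorem \ref{lin}}
It remains to prove (i) and (ii).

\begin{proof}[Proof of Theorem \ref{lin}(i)]
Let $w\in\mathcal O$. Every secondary chain bounds a passive layer or a marker, and every principal chain has an anchor. So there are $\tau$ and $\varrho$ such that $\hat w:=w-\tau u-\varrho$ is admissible on the three walls through the origin. Let $\tilde w$ be the periodic field which agrees with $\hat w$ on the star and on the six adjacent half walls. In $F$ the two fields coincide up to the column $n$. Beyond it their heights differ by a constant $\kappa$, which vanishes only if $\varrho$ is a translation. Until the end of Step 4, the components $a,b,v$ are those of $\tilde w$.

{\it Step 1: $\tilde w=0$ at the vertices of the star that are not on an axis.} We only need to consider the lines that cross a spike and are not chains. Take, for instance, a line $r_2=r<-H$ in $W_1\cap W_3$. Follow it downwards into $F$ until it meets a chain, and continue downwards by steps through outer vertices. By Lemma \ref{stack}(d) we can reach the chain $3$ in a column $j\le-2$, and then cross to the chain $-1$ along a line. We stop on entering $W_2$. Steps preserve the parity of $r_2$, so the path ends at the crossing of two chains, where $\tilde w=0$. By \eqref{mono}, $\tilde w\cdot t_2\ge0$ on the given line in the spike. The other end of this line leaves the star inside $W_3$, where the same argument gives $\tilde w\cdot t_2\le0$.

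{\it Step 2: the outer vertices of the chains $-1$ and $3$.} Following steps upwards and downwards until we enter a star, we find $v=0$ at all of them, with four exceptions whose lines run into the slot. At $(0,3)$ and $(2n+1,3)$ we only get $v\le0$. At $(-1,-1)$ and $(2n+2,-1)$ we get
\begin{equation}\label{tip1}
0\le v(-1,-1)\le a(Z),\qquad0\le v(2n+2,-1)\le b(Z').
\end{equation}
The bonds of $Q$ give $b(Z)\le v(-1,3)=0$ and $a(-1,1)\le v(0,3)\le0$, while $b(-1,1)\ge v(0,-1)=0$. The component $a-b$ is nondecreasing along the axis. Hence
\begin{equation}\label{tip2}
b(Z)\le0,\qquad(a-b)(Z')\le a-b\le0\quad\text{on the part of the axis in the star.}
\end{equation}

{\it Step 3: the stacks.} Fix a band. Let $\mu_i$ be the window means of $\hat w$ on its base chain, measured towards the hole. Let $v_j^{\rm h}$ and $v_j^{\rm s}$ be the heights of $\hat w$ at the top of the hole stack and of the slot stack, each measured away from the base chain. The extra layer of the upper band does not decrease window means. So Lemma \ref{stack}(c) gives
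\begin{equation}\label{two}
v_j^{\rm h}\ge\mu_i,\qquad v_j^{\rm s}\ge-\mu_i\qquad\text{if }|2i-j|\le20.
\end{equation}
By Steps 1 and 2 we have $v_0^{\rm h}=v_{-2}^{\rm s}=0$, and hence $\mu_0=0$. In the same way $\mu_n=\pm\kappa$, with the sign depending on the band. Consequently, in the columns $1,2,2n-1,2n$ of the principal chains, $\tilde w$ points away from the base chain or vanishes. In particular the corners contribute nonnegative terms to
\[
S(\tilde w)=a(Z)-2b(Z)+b(Z')-(a-b)(Z')+\text{(corner terms)}.
\]
By \eqref{tip1} and \eqref{tip2}, so do the other four terms. On the other hand $S(\tilde w)=S(w)-6A\tau\le6A(1-\tau)$. Thus $\tau\le1$, and
\begin{equation}\label{exc}
|\tilde w|\le CX(1-\tau)
\end{equation}
at the tips, at the corners, at the two vertices in \eqref{tip1}, and where an axis crosses a principal chain.

{\it Step 4: the functional.} On the bonds between the columns $n$ and $n+1$, the increments $\ud u$ of the two principal chains of a band are opposite. So $\kappa$ does not contribute to $\Phi$. Neither does $\varrho$, because $\sum\ud u=0$ on each chain. Summation by parts yields
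\[
\Phi(w)=12E\tau-\tfrac43\sum fv,
\]
where the sum runs over the vertices of the principal chains, $f$ is the second difference of the height of $u$, and heights are taken in the frame of the relevant wall.

The vertices in \eqref{exc} are boundedly many and contribute $O(X^2(1-\tau))$. All other contributions to $\sum fv$ are nonnegative. Indeed, for $3\le j\le2n-2$ we have $f=2$ at the top of both stacks, and the two terms add up to $2(v_j^{\rm h}+v_j^{\rm s})\ge0$. The remaining vertices at which $v$ may be nonzero are $(0,3)$, $(2n+1,3)$, and those in columns $1,2,2n-1,2n$ that are not corners. With heights measured away from the base chain, they have $v\ge0$, and Lemma \ref{stack}(a) gives $f>0$. Therefore
\[
12E\le\Phi(w)\le12E\tau+CX^2(1-\tau).
\]
By \eqref{E} this forces $\tau=1$, and then all the nonnegative contributions vanish. Equality holds in \eqref{two} for $3\le j\le2n-2$, so $\mu_i$ does not depend on $i$. Hence $\mu_i=0$ and $\kappa=0$. We conclude that $w-u$ is constant on the principal chains and at the tips, and the constant is zero because of the condition at $p_*$.

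{\it Step 5: boundedness.} A recession direction $w'$ of the polyhedron $\mathcal O$ is expansive, and by Step 4 it vanishes on the principal chains and at the tips. Every chain crosses a principal one, so all slides of $w'$ are zero. Every vertex of a secondary chain is joined upwards and downwards to principal chains by pairs of collinear bonds, so its height is zero. A vertex of the axis, other than a tip, lies between two tips and, along its other line, between two principal chains. Each remaining site has its four slanted neighbours among the sites already treated. Hence $w'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}(ii)]
A {\it stress} is a periodic family of weights $\omega\ge0$ on the tight bonds such that $\sum\omega e=0$ over the bonds issuing from each site. By Farkas' lemma it suffices to show that every stress satisfies
\begin{equation}\label{farkas}
\sum\omega|\ud u|^2\ge\frac E\Lambda\sum\omega.
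\end{equation}

If a slanted bond has positive weight, so does some slanted bond going up from its upper end. Starting in the columns $[3N,2n-3N]$, such a path would reach the side of a hole or of the slot, where it cannot continue. So in the columns $[4N,2n-4N]$ only the chains carry weight, and each chain $\gamma$ has a constant weight $\omega_\gamma$ there. Testing the equilibrium equations with the periodic field that equals $p$ on the star and its six half walls, we get
\[
\sum\omega=\Lambda\sum_\gamma\omega_\gamma.
\]
It is thus enough to assign to the chains disjoint sets of bonds on which $\sum\omega|\ud u|^2\ge E\omega_\gamma$. For secondary chains this is done by Lemma \ref{stack}(b) and \eqref{E}, since $N=o(n)$.

Let $\gamma$ be principal. The weight along a line can change only at a vertex adjacent to a centre of $P$. There are three kinds of centres adjacent to principal chains.

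First, $Q$ carries no weight. The bonds at a tip lie in an open half plane, so their weights vanish. Hence the whole axis has zero weight. Equilibrium at $(-1,1)$ and then at $Q$ gives the claim.

Second, at an anchor the weight of the side of the hexagon on $\gamma$, plus that of an adjacent spoke, equals the weight of the next bond of $\gamma$. The side and the spoke have the same $|\ud u|$, so we assign the spoke to $\gamma$. This settles the chains $-1$ and $3$, whose other bonds all have weight $\omega_\gamma$.

Third, near each corner of a hole, the last backward layer of a hole stack has a centre adjacent to a principal chain $\gamma$ of another wall. For example, $(-\frac12,H-3)$ is adjacent to the vertices $p_1:=(-1,H-2)$ and $p_2:=(-\frac32,H-3)$ of the chain $r_3=H$. Let $\omega_1$ be the weight of the spoke ending at $p_1$. Going towards the star, the weight of $\gamma$ drops by $\omega_1$ at $p_1$ and does not drop at $p_2$. At most $1.4N+O(1)$ bonds of the central hexagon lie between $p_1$ and the anchor. By \eqref{rot}, the resulting loss is at most $\frac43\omega_1(1.4+o(1))NX^2$. On the other hand, equilibrium at $p_1$ shows that the horizontal chain $H-2$ has weight at least $\omega_1$ to the left of $p_1$. It keeps this weight across the spike, which contains no centre of $P$. There it contributes at least $\frac43\omega_1(2-o(1))NX^2$, which covers the loss. Different corners use different bonds, and \eqref{farkas} follows.
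\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Preliminary results}
We first fill the slots. Define
\[
z_0:=\tfrac12,\qquad z_k:=1-\Big(\frac{3(1-z_{k-1}^2)}{3+z_{k-1}^2}\Big)^{1/2},\qquad\delta:=z_n.
\]
Then $\frac12z_{k-1}^2\le z_k\le z_{k-1}^2$, and so $\delta\le2^{-2^n}$. Define acute angles by
\[
2\cos\alpha_k=1-z_{k-1}-z_k,\qquad2\cos\beta_k=1+z_{k-1}-z_k.
\]
The recursion says that $\sin\alpha_k+\sin\beta_k=\sqrt3$. Moreover $\frac\pi4<\beta_k<\frac\pi3<\alpha_k<\frac\pi2$ and $\alpha_k-\beta_k\asymp z_{k-1}$.

Take Cartesian coordinates centred at the midpoint of a slot. The sites on its right half sides are the {\it supports} $V_k^\pm:=(k-\frac12,\pm\sqrt3)$, $1\le k\le n$. Put
\[
Z_k:=(k+\tfrac12-z_k,0),\qquad T_k^\pm:=V_k^\pm+(\cos\alpha_k,\mp\sin\alpha_k).
\]
Each $T_k^\pm$ is at distance $1$ from $V_k^\pm$, $Z_k$ and $Z_{k-1}$; we call these the contacts of stage $k$. We reflect the configuration in the vertical line through $Z_0=0$. The $T_k^\pm$, the $Z_k$ with $k<n$, and their mirror images are the {\it inner discs}. The point $Z_n$ is the tip $Z'$ moved inwards by $\delta$, so in this position $\sigma_i=\frac\delta2$ for all $i$.

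All other distances involving an inner disc are at least $1+\sqrt\delta/C$. Indeed, $|Z_k-Z_{k-1}|=2\cos\beta_k$, and $T_k^\pm$ is at distance $(2-2\cos\alpha_k)^{1/2}$ from $V_k^\pm+t_1$. Its horizontal distance from the next disc in its row is $1+\cos\alpha_{k+1}-\cos\alpha_k$, where $\alpha_{n+1}:=\frac\pi3$. The remaining gaps are bounded below.

If the inner discs are displaced, we let $\xi$ be the least number such that, for all $k$, the discs $Z_{k-1}$, $T_k^\pm$ and their mirror images move by at most $\xi z_{k-1}$.

\begin{lemma}\label{toggle}
Let $n$ be large, and let the sites of $P$ around a slot be displaced by a field $w$.
\begin{itemize}
\item[(a)] If $|w|\le2\delta^{3/4}$, $\xi\le1$ and no discs overlap, then
\[
\frac{S(w)}\delta\le3+C^n(\xi^2+\delta^{1/4}),\qquad
\xi\le C^n\Big(\max_i\Big|\frac{\sigma_i(w)}\delta-\frac12\Big|+\xi^2+\delta^{1/4}\Big).
\]
\item[(b)] If $|w|\le\delta^{4/5}$ and $\sigma_i(w)\le\frac\delta2-\delta^{5/4}$ for all $i$, then the inner discs can be displaced by at most $C^n\delta^{4/5}$ so that they overlap neither each other nor the other discs.
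\end{itemize}
\end{lemma}

\begin{proof}
(a) We put positive weights on the contacts, in equilibrium at the inner discs. Give $Z_nT_n^+$ the weight $2$ and $Z_nT_n^-$ the weight $1$. Equilibrium at $T_k^\pm$ requires the weights of $T_k^\pm V_k^\pm$ and $T_k^\pm Z_{k-1}$ to be that of $T_k^\pm Z_k$ multiplied, respectively, by
\[
\frac{\sin2\beta_k}{\sin(\alpha_k+\beta_k)}\asymp1,\qquad\frac{\sin(\alpha_k-\beta_k)}{\sin(\alpha_k+\beta_k)}\asymp z_{k-1}.
\]
The points $Z_k,T_k^+,Z_{k-1},T_k^-$ form a rhombus. So the slope of the resultant force only changes sign from $Z_k$ to $Z_{k-1}$, and its modulus is always $\frac13\tan\beta_n<1/\sqrt3$. Since $\tan\beta_{k-1}>1$, this force is resolved at $Z_{k-1}$ into two positive and comparable weights. We extend the weights to the left half by the half turn about $Z_0$, which gives equilibrium at $Z_0$. Up to factors $C^{\pm n}$, the weights of $T_kV_k$ and $T_kZ_k$ are $\delta/z_k$, and that of $T_kZ_{k-1}$ is $\delta/z_{k-1}$.

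Let $g$ be the first order elongation of a contact, measured from the configuration above. As no discs overlap, $g\ge-C(\xi^2z_{k-1}^2+\delta^{3/2})$ at stage $k$. Hence each weighted term satisfies
\begin{equation}\label{each}
\omega g\ge-C^n\delta(\xi^2+\delta^{1/2}).
\end{equation}
By equilibrium, only the supports and the tips contribute to $\sum\omega g$. The supports with $k<n$ carry weights at most $C^n\sqrt\delta$. At stage $n$ the directions are within $C\sqrt\delta$ of lattice directions, and the weights are within $C\sqrt\delta$ of the coefficients of $S$. Therefore
\begin{equation}\label{total}
\sum\omega g=3\delta-S(w)+O(C^n\delta^{5/4}).
\end{equation}
Together with \eqref{each}, this proves the first inequality.

Let $\eta$ be the bracket in the second one. By \eqref{each} and \eqref{total} we have $\omega|g|\le C^n\delta\eta$ for every contact. Thus $|g|\le C^n\eta z_k$ on $T_kV_k$ and $T_kZ_k$, and $|g|\le C^n\eta z_{k-1}$ on $T_kZ_{k-1}$. Let $\theta$ be the displacement of $T_k^\pm$, and let $e,e'$ be the unit vectors from $V_k^\pm$ to $T_k^\pm$ and from $T_k^\pm$ to $Z_k$. For $k=n$ we obtain
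\[
|e\cdot\theta|\le C^n\eta\sqrt\delta,\qquad|(e-e')\cdot\theta|\le C^n\eta\delta,
\]
the second bound by adding the two elongations and using the relevant $\sigma_i$. The angle between $e$ and $e'$ is comparable to $z_{n-1}$, so $|\theta|\le C^n\eta z_{n-1}$.

We now descend in $k$. Suppose that $T_k^\pm$ move by at most $Dz_{k-1}$, with $D\ge C^n\eta$. Their two contacts with $Z_{k-1}$ show that it moves by at most $CDz_{k-1}$. The displacement of $T_{k-1}^\pm$ then has components at most $CDz_{k-1}$ along two directions forming an angle comparable to $z_{k-2}$. So it is at most $CDz_{k-2}$. Each stage costs a constant factor, and the claim follows.

(b) Keep $Z_0$ fixed. Successively place $T_k^\pm$ in contact with its support and with $Z_{k-1}$ and, for $k<n$, place $Z_k$ in contact with $T_k^+$ and $T_k^-$. Each point is the intersection of two unit circles meeting at an angle bounded away from $0$ and $\pi$. Hence all displacements are at most $C^n\delta^{4/5}$, which is much less than the gaps. The contact of $T_n^\pm$ with the tip has first order elongation $\frac\delta2-\sigma_i(w)+O(C^n\delta^{13/10})>0$.
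\end{proof}

We will use Hoffman's error bound \cite{Ho} in the following quantitative form \cite[Theorem 10.5]{Sc}.

\begin{lemma}\label{hoffman}
Let $D$ be an integer matrix with $d$ columns, whose minors have modulus at most $\Theta$. Suppose that $Dx\le y$ has a solution, and that $x'$ violates each of these inequalities by at most $\eta$. Then there is a solution $x$ with $\|x-x'\|_\infty\le d\,\Theta\,\eta$.
\end{lemma}

The last lemma is a version of the standard passage from a locally optimal packing to a jammed subpacking; compare \cite{Co}.

\begin{lemma}\label{extract}
Let $\mathcal U$ be an open set of periodic configurations with a given number of points per cell, the lattice being variable. Suppose that the area of the cell attains its minimum among the packings in $\mathcal U$. Then some minimizer contains a strictly jammed packing with the same lattice.
\end{lemma}

\begin{proof}
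Take a minimizer with the fewest contacts per cell, and let $(w,M)$ be a flex of it. By \eqref{flex}, the map $p\mapsto p+s(Mp+w(p))$ produces a packing for small $s>0$. It multiplies the area by $1+s\tr M+s^2\det M$. So $\tr M=0$ and $\det M\ge0$, that is, $M=0$. The new packing is again a minimizer, and it has lost all contacts with $\ud w\ne0$. Hence $\ud w=0$ on every contact.

The contact graph is embedded in the torus. To each of its components associate the group of lattice vectors represented by its closed walks. Vectors coming from different components are parallel, because the walks are disjoint. Suppose that no group has rank two. Then there is a unit vector $\zeta$ orthogonal to all of them. Taking $M=-\zeta\otimes\zeta$, and $w(p)=-Mp$ on one lift of each component, we get a flex with $M\ne0$, a contradiction.

So one component has rank two and all the others have rank zero. Any flex $(w,M)$ of that component extends to the others by $w(p)=-Mp$. Hence $M=0$ and $w$ is constant on it, so this component is strictly jammed.
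\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $P,u,E$ be given by Theorem \ref{lin}, and put $\lambda:=\delta/(2A)$. We denote by $K$ quantities bounded by $\exp(Cn^3)$, which may change from line to line. For any fixed $s>0$ we have $K\delta^s\to0$ as $\ell\to\infty$.

In the coordinates $a,b$, the linear systems of Theorem \ref{lin} have $O(n^2)$ unknowns. After clearing denominators, their coefficients are at most $n^C$. By Hadamard's inequality, Lemma \ref{hoffman} applies to them with $d\,\Theta\le K$. In particular we may assume $|u_2|\le K$. By Cramer's rule the vertices of $\mathcal O$, and hence all its elements, are bounded by $K$.

We consider configurations with lattice $(I+M)\Lambda\Tl$, where $M$ is symmetric. The site $p\in P$ is placed at $(I+M)p+w(p)$, with $w$ periodic and $w(p_*)=\lambda u(p_*)$. The inner discs of the three slots are placed in the same way, and $\xi$ measures their periodic displacements. Let $\eta$ be the maximum of $|w/\lambda-u|$ on the principal chains. For $\eta_0\in(0,\frac12)$ to be chosen, let $U$ be the compact set defined by
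\[
|M|\le\delta,\qquad|w|\le\delta^{3/4},\qquad\eta\le\eta_0,\qquad\xi\le\eta_0.
\]

{\it Step 1: a competitor.} Let $\lambda':=(1-4\delta^{1/4})\lambda$, and take
\[
w=\lambda'u+\lambda'^2u_2+\text{const},\qquad M=\Big(-\frac{E\lambda'^2}{2\Lambda}+K\delta^3\Big)I.
\]
By Theorem \ref{lin}(ii), tight bonds have length at least $1$ for a suitable $K$. The other bonds have elongation at least $\delta/K$, so they are longer than $1$ too. The shortenings $\sigma_i$ equal $\frac\delta2-2\delta^{5/4}+O(K\delta^2)$. Hence Lemma \ref{toggle}(b) lets us insert the inner discs. We obtain a packing with $\eta+\xi\le K\delta^{1/4}$ and
\begin{equation}\label{area}
\det(I+M)\le1-\frac{E\lambda^2}\Lambda+K\delta^{9/4}.
\end{equation}

{\it Step 2: every packing in $U$ satisfying \eqref{area} is interior to $U$.} Summing $|t_k+Mt_k+\ud w|^2\ge1$ along a principal chain of direction $t_k$, we get
\begin{equation}\label{chain}
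2\Lambda\,t_k\cdot Mt_k+\Lambda|Mt_k|^2+\sum|\ud w|^2\ge0.
\end{equation}
Thus $t_k\cdot Mt_k\ge-K\delta^2$ for each $k$. By \eqref{area}, the sum $\frac32\tr M$ of these three numbers is at most $C\delta^2$. Hence $|M|\le K\delta^2$.

Put $W:=w/\lambda$. Adding \eqref{chain} over the twelve principal chains and using \eqref{area}, we find $\sum|\ud W|^2\ge12E-K\delta^{1/4}$. Since
\[
\sum|\ud W|^2=2\Phi(W)-12E+\sum|\ud(W-u)|^2,
\]
it follows that $\Phi(W)\ge12E-K(\eta^2+\delta^{1/4})$. As the discs do not overlap, $e\cdot\ud W\ge-K\delta^{1/2}$ on every bond. Lemma \ref{toggle}(a) gives $S(W)\le6A+K(\xi^2+\delta^{1/4})$ for each slot; here the displacements $Mp=O(K\delta^2)$ are absorbed in the error.

By Lemma \ref{hoffman}, $W$ lies within $K(\eta^2+\xi^2+\delta^{1/4})$ of $\mathcal O$. In particular $|w|\le K\delta<\delta^{3/4}$. By Theorem \ref{lin}(i), both $\eta$ and $|\sigma_i(W)-A|$ are at most $K(\eta^2+\xi^2+\delta^{1/4})$. The second inequality of Lemma \ref{toggle}(a) now yields
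\[
\eta+\xi\le K_0\big((\eta+\xi)^2+\delta^{1/4}\big),
\]
where $1\le K_0\le\exp(Cn^3)$ does not depend on $\eta_0$. We choose $\eta_0:=1/(4K_0)$. Then $\eta+\xi\le2K_0\delta^{1/4}<\eta_0$ for $\ell$ large, so all the inequalities defining $U$ are strict.

{\it Step 3: conclusion.} For $\ell$ large the competitor belongs to $U$. So the area has a minimum among the packings in $U$, and by Step 2 all minimizers are interior. The symmetry of $M$ and the condition at $p_*$ only fix a rigid motion. Hence the congruent copies of the interior configurations form an open set, and Lemma \ref{extract} provides a strictly jammed packing. It has at most $C\Lambda N$ discs in a cell of area at least $\Lambda^2/2$. Its density is therefore at most $CN/\Lambda\le C\ell^{-1/2}$, which is less than $\ep$ for $\ell$ large. \qed

\section{Scope of the result and open questions}
The proof does not identify the contact graph of the jammed packing. The weights in Lemma \ref{toggle} and the inequalities of Section \ref{sec:lin} only serve to trap a minimizer, and Lemma \ref{extract} then discards the loose discs. The jamming is exact, but the neighbourhood in which we prove minimality is doubly exponentially small in the size of the holes.

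Strict jamming depends on the period lattice \cite{CSS}, and Theorem \ref{main} concerns the lattice $\Gamma$ produced by the construction. We do not know whether the density can be made arbitrarily small when strict jamming is required for all sublattices of $\Gamma$ at once. Our argument also leaves open the corresponding problem for collective jamming in a square with hard walls, which is the setting of \cite{Ka}.

\end{document}
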